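\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{cor}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\MinEx}{{\sf MinEx}}
\newcommand{\MaxIn}{{\sf MaxIn}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tp}{\mathfrak{t}}

\begin{document}
\title{Exact Euclidean Partial Fr\'echet Similarity in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partial Fr\'echet similarity of two polygonal curves is the largest total length that can be matched with a leash of given length (\MaxIn\ problem). Its complement is the smallest total length that must be discarded as outliers (\MinEx\ problem). Under the Euclidean metric these values are in general not expressible by radicals, and the published algorithms have an additive error or a pseudo-polynomial running time. We show that both problems can nevertheless be solved in polynomial time. For curves with $n$ segments and $B$-bit coordinates, a real RAM finds the combinatorial structure of an optimal matching, and compares the optimum exactly with a given rational number, in $\Oh(n^5+n^4\log B)$ time. For arbitrary real input it approximates \MaxIn\ within a factor $1-\delta$ in $\Oh(n^5+n^4\log\log\frac1\delta)$ time, and this dependence on $\delta$ is optimal. On a Turing machine, both problems can be solved to relative error $\delta$ in time polynomial in the input size and in $\log\frac1\delta$. In particular, both admit an FPTAS.

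\noindent{\bf Keywords:} Fr\'echet distance, partial curve matching, outliers, exact algorithm, weighted longest path.
\end{abstract}

\section{Introduction}
The Fr\'echet distance \cite{AG} is a standard way to compare curves whose points have a meaningful order. It is the length of the shortest leash with which a person and a dog can traverse the two curves without going back. Since it is a maximum, one faulty measurement can determine its value. Several more robust measures have therefore been studied. One may allow shortcuts \cite{DH}, or integrate the leash length instead of maximizing it \cite{MSS,BBSW}. Buchin, Buchin and Wang \cite{BBW} proposed to fix the leash and to measure how much of the curves it can match. We use the names that De Carufel et al.\ \cite{CGMSS} gave to the two forms of this problem.

\smallskip\noindent{\bf Max-Inclusion (\MaxIn) Problem}: Find a walk that maximizes the length covered on the two curves while person and dog are within distance $\eps$.

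\noindent{\bf Min-Exclusion (\MinEx) Problem}: Find a walk that minimizes the length covered while they are farther apart.
\smallskip

Under the $L_1$- and $L_\infty$-metrics, an exact solution takes $\Oh(n^3\log n)$ time \cite{BBW}. For the Euclidean metric, De Carufel et al.\ \cite{CGMSS} proved that the optimum cannot be expressed by radicals. They gave an $\Oh(\frac{n^3}{\delta}\log\frac n\delta)$-time algorithm whose error is $\delta$ times the length of the curves, and a $(1-\delta)$-approximation for \MaxIn\ whose running time depends on the geometry of the input. They also refuted the analysis of an earlier approximation scheme, and asked whether an FPTAS exists. We know of no later publication that answers this question.

In this paper we show that unsolvability by radicals is no obstacle to an efficient exact algorithm. The Euclidean problems turn out to have the same status as Euclidean shortest paths among polygons in the plane: they are exactly solvable in polynomial time on a real RAM, and solvable to any number of bits in polynomial time on a Turing machine.

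\subsection{Preliminaries}
Let $T_1,T_2$ be polygonal curves in $\mathbb R^d$ with $n$ and $m$ segments, parameterized by arc length. Put $N=n+m$ and $L=|T_1|+|T_2|$. The \emph{deformed free-space diagram} is the rectangle $F=[0,|T_1|]\times[0,|T_2|]$, with upper right corner $\tp$. The vertices of the curves divide it into $n\times m$ closed \emph{cells}. Let $D(x,y)=\|T_1(x)-T_2(y)\|^2$. A point is \emph{free} if $D\le\eps^2$ there, and \emph{forbidden} otherwise. On a cell $C$ the function $D$ is a convex quadratic, so the set $E_C$ of free points of $C$ is compact and convex \cite{AG}.

For a point $p$ let $\sigma(p)=x(p)+y(p)$. We write $p\le q$ if this holds in both coordinates, and $[p,q]$ for the box $\{z:p\le z\le q\}$. Cells are compared by their index pairs in the same way.

Our \emph{real RAM} performs $+,-,\times,\div,\sqrt{\ }$ and comparisons at unit cost, and has rational constants only. Its running times omit the $\Oh(dnm)$ steps that set up $D$ in all cells. An input has \emph{$B$ bits} if $d$ and all coordinates are integers of absolute value at most $2^B$, and $\eps$ is a quotient of two such integers. All logarithms in running times are taken to be at least $1$.

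\subsection{Problem Definition}
A \emph{matching} is an $xy$-monotone path in $F$ from the origin to $\tp$. Its $L_1$-length is $L$. Let $Q^W$ be the largest $L_1$-length of the free part of a matching, and let $Q^B=L-Q^W$. These are the optima of \MaxIn\ and \MinEx\ \cite{BBW,CGMSS}.

A \emph{chord} in a cell $C$ is a pair $a\le b$ of points of $E_C$. Its length is $\sigma(b)-\sigma(a)$. A \emph{chord sequence} consists of chords $a_1\le b_1\le a_2\le b_2\le\cdots$ in strictly increasing cells.

We will use the following \emph{cutting property} of grids. A monotone path from a point of rectangle $(i,j)$ to a point of rectangle $(i',j')\ge(i,j)$ can be cut into subpaths that lie in the successive rectangles of a staircase from $(i,j)$ to $(i',j')$. Indeed, follow the path until it first meets the right side (if column $i'$ is not yet reached) or the top side (if row $j'$ is not yet reached), and pass to that neighbor. This also works if some grid lines coincide.

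Cut a matching in this way. In each cell, the first and last free points of the subpath, if any, form a chord at least as long as its free part. Conversely, the polygonal path through the points of a chord sequence is free along each chord. This gives the following observation.

\begin{observation}\label{obs:chords}
$Q^W$ is the maximum total length of a chord sequence.
\end{observation}

The next lemma is known \cite{Rote,MSS}. We include its short proof.

\begin{lemma}\label{lem:axis}
Every cell $C$ has a line of slope $1$, its \emph{axis}, with the following property. For $p\le q$ in $C$ there is a monotone path from $p$ to $q$ that minimizes $D$ over $[p,q]$ on every line $\sigma=\mathrm{const}$. It has at most three segments, each horizontal, vertical or on the axis. Consequently, $\sigma$ varies by at most $Q^W$ on $E_C$.
\end{lemma}
\begin{proof}
Let $e_1,e_2$ be the unit directions of the two segments. On $C$,
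\[T_1(x)-T_2(y)=c+\tfrac{x+y}2(e_1-e_2)+\tfrac{x-y}2(e_1+e_2),\]
and the vectors $e_1\mp e_2$ are orthogonal. So $D=D_1(\sigma)+c_1(x-y-c_2)^2$, where $c_1\ge0$ and $D_1$ is a quadratic with leading coefficient $\|e_1-e_2\|^2/4$. The axis is $x-y=c_2$. On each line $\sigma=\mathrm{const}$ take the point of $[p,q]$ closest to the axis. These points form the required path. When $[p,q]=C$, this path meets $E_C$ on every such line that meets $E_C$. Hence the variation of $\sigma$ on $E_C$ is the length of a chord.
\end{proof}

\subsection{New results}
In Section~\ref{sec:alg} we bound the algebraic complexity of the optimum. We also deduce from the unsolvability theorem of \cite{CGMSS} that a real RAM needs $\Omega(\log\log\frac1\delta)$ steps to reach error $\delta$ (Theorem~\ref{thm:lower}).

In Section~\ref{sec:convex} we reduce the problems to $\Oh(nmN)$ convex programs (Theorem~\ref{thm:convex}). The reduction works for arbitrary convex free spaces. Like the algorithm of \cite{BBW}, it propagates score functions from cell to cell. However, it never computes the points where two such functions cross. It only compares them at corners, and a Monge inequality shows that just the winner needs to continue on both sides. This is modeled on the ``one angle, one split'' rule of Chen and Han \cite{CH} for geodesics on polyhedra. The score of a path through a cell is not concave in its endpoints, so the main step is to find a concave substitute that keeps the Monge inequality.

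In Section~\ref{sec:bit} we obtain a Turing machine algorithm that is polynomial in the input size and in $\log\frac1\delta$ (Theorem~\ref{thm:bit}). This answers the FPTAS question of \cite{CGMSS} for both problems, with an exponentially better dependence on $\delta$ than was asked for.

In Section~\ref{sec:improve} we solve the convex programs directly. This gives the real RAM bound $\Oh(nmN^2(N+\log\log\frac1\delta))$ for \MaxIn\ (Theorem~\ref{thm:loglog}), and then our main result, an exact algorithm for both problems with running time $\Oh(nmN^2(N+\log B))$ (Theorem~\ref{thm:exact}). Combining bisection with Newton's method to get a $\log\log\frac1\delta$ bound goes back to Renegar \cite{Ren} and Ye \cite{Ye}. Tiwari \cite{Tiw} combined Newton's method with a separation bound to compare sums of square roots exactly. Our functions are nested radicals of depth $\Oh(N)$, whose algebraic degree may be exponential. The new ingredient is a bound on how fast their second derivatives can change (Lemma~\ref{lem:tame}).

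\section{Algebraic Complexity of the \MinEx\ and \MaxIn\ Problems}\label{sec:alg}
For a sequence $S$ of cells that carries a chord sequence, let $\val(S)$ be the maximum total length of a chord sequence in exactly these cells. Thus $Q^W=\max_S\val(S)$.

We use two standard facts \cite[Chapters 10 and 14]{BPR}. First, let a subset of $\mathbb R^{r+1}$ be defined by polynomials of degree at most $2$ with $\tau$-bit integer coefficients. Then its projection to one coordinate is defined by polynomials of degree $2^{\Oh(r)}$ with $\tau2^{\Oh(r)}$-bit integer coefficients. Second, distinct roots of a nonzero integer polynomial of degree $k$ with $\tau$-bit coefficients are at least $2^{-\Oh(k(\tau+k))}$ apart.

\begin{lemma}\label{lem:sep}
For a $B$-bit input, the numbers $\val(S)$ and $L-\val(S)$ are algebraic. Any two distinct numbers among these and the $B$-bit rationals differ by at least $2^{-B2^{\Oh(N)}}$.
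\end{lemma}
\begin{proof}
Describe each chord endpoint by its relative positions in $[0,1]$ on the two segments. Add a variable $\ell\ge0$ for each segment length, with an equation for $\ell^2$. Then all constraints and the total length have degree at most $2$, in $\Oh(N)$ variables, with $\Oh(B)$-bit coefficients. The attainable total lengths form a compact set. By the first fact, its maximum $\val(S)$ is a root of a nonzero polynomial of degree $2^{\Oh(N)}$ with $B2^{\Oh(N)}$-bit coefficients. The same holds for $L-\val(S)$. Apply the second fact to the product of two such polynomials.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $\delta_F$ be the Fr\'echet distance of $T_1$ and $T_2$. If $\delta_F\le\eps$ then $Q^B=0$, and otherwise $Q^B\ge\min\{L,\delta_F-\eps\}$. For a $B$-bit input, each of $Q^W$, $Q^B$ and $|\delta_F-\eps|$ is zero or at least $2^{-\Oh(B)}$.
\end{lemma}
\begin{proof}
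If $\delta_F\le\eps$, some matching is entirely free \cite{AG}. In any case every matching has a point with $\sqrt D\ge\delta_F$, and $\sqrt D$ is $1$-Lipschitz in the $L_1$-metric. This proves the first claim. By \cite{AG}, $\delta_F$ is the distance from a vertex to a vertex, to a segment, or to the point where the bisector of two vertices crosses a segment. So $\delta_F^2$ is an $\Oh(B)$-bit rational, which gives the bounds on $|\delta_F-\eps|$ and $Q^B$. If $Q^W>0$, some cell has a chord of positive length. Apply Lemma~\ref{lem:sep} to the two segments of that cell.
\end{proof}

De Carufel et al.\ \cite[Theorem 1]{CGMSS} proved that $Q^B$ is not expressible by radicals over $\mathbb Q$ for $\eps=1$, $T_1=\langle(0,0),(1,0),(-1,-\frac{31}{240})\rangle$ and $T_2=\langle(-\frac12,\frac34),(\frac52,\frac{13}8)\rangle$. Here $L$ is rational, so the same is true of $Q^W$.

\begin{theorem}\label{thm:lower}
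On this instance, a real RAM that receives an integer $\nu\ge2$ and outputs a number within $2^{-\nu}$ of $Q^W$ or $Q^B$ needs $\Omega(\log\nu)$ steps.
\end{theorem}
\begin{proof}
Let $Q$ be the optimum and $z$ the output after $k$ steps. Then $z$ is expressible by radicals, so $z\ne Q$, and $z$ has degree at most $2^k$. One step at most doubles the largest logarithmic Weil height in memory, up to an additive constant. Hence $z-Q$ has degree $\Oh(2^k)$ and height $\Oh(2^k\log\nu)$. Liouville's inequality $|\xi|\ge\exp(-\deg\xi\cdot\operatorname{height}\xi)$, valid for algebraic $\xi\neq0$, now gives $\nu=\Oh(4^k\log\nu)$.
\end{proof}

\section{An Algorithm for Convex Free Spaces}\label{sec:convex}
In this section the sets $E_C\subseteq C$ are arbitrary compact convex sets, and $\OPT$ is the maximum total length of a chord sequence. Functions take values in $\mathbb R\cup\{-\infty\}$ and are $-\infty$ outside their domain.

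Write $p\preceq q$ if $x(p)\le x(q)$ and $y(p)\ge y(q)$. A \emph{front} is a set that is totally ordered by $\preceq$. The \emph{entry} of a rectangle (its left and bottom sides) and its \emph{exit} (its top and right sides) are fronts. For functions on a front, write $f\preceq g$ if
\begin{equation}\label{eq:monge}
f(q)+g(p)\le f(p)+g(q)\qquad\text{for all }p\preceq q.
\end{equation}
A \emph{list} is a sequence $f_1,\dots,f_k$ with $f_i\preceq f_j$ for all $i<j$. Its \emph{envelope} is $\max_if_i$. Restricting a list to a smaller front gives a list. So does concatenating the lists of two consecutive parts of a front: if $f$ belongs to the first part and $g$ to the second, the left side of \eqref{eq:monge} is finite only for $p=q$.

\begin{lemma}\label{lem:order}
Let $f\preceq g$ on a front $\Gamma$. Then $f+h\preceq g+h$ for every function $h$. Moreover, $f^\uparrow\preceq g^\uparrow$ on every front, where $f^\uparrow(q)=\sup\{f(p):p\in\Gamma,\ p\le q\}$.
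\end{lemma}
\begin{proof}
The first claim is immediate. For the second, let $q_1\preceq q_2$, and take $p,p'\in\Gamma$ with $p\le q_2$ and $p'\le q_1$. We must show $f(p)+g(p')\le f^\uparrow(q_1)+g^\uparrow(q_2)$. If $p\preceq p'$, then $x(p)\le x(p')\le x(q_1)\le x(q_2)$ and $y(p')\le y(p)\le y(q_2)\le y(q_1)$. So $p\le q_1$ and $p'\le q_2$, which suffices. If $p'\preceq p$, then \eqref{eq:monge} gives $f(p)+g(p')\le f(p')+g(p)$, which also suffices.
\end{proof}

Fix an error $\zeta\ge0$. A \emph{winner} of a list at a point $v$ is a member $f_j$ such that $f_j(v)$ is finite and at least $\max_if_i(v)-\zeta$. To \emph{split} the list at $v$, we find a winner $f_j$, keep $f_1,\dots,f_j$ on the points $z\preceq v$, and keep $f_j,\dots,f_k$ on the points $z\succeq v$. Only the winner is duplicated.

\begin{lemma}\label{lem:split}
On each of the two parts, a split lowers the envelope by at most $\zeta$.
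\end{lemma}
\begin{proof}
For $i<j$ and $v\preceq z$, inequality \eqref{eq:monge} gives $f_i(z)+f_j(v)\le f_i(v)+f_j(z)$. Hence $f_i(z)\le f_j(z)+\zeta$. The case $i>j$, $z\preceq v$ is symmetric.
\end{proof}

We now subdivide the cells. If $E_C\neq\emptyset$, the four lines supporting the bounding box of $E_C$ cut $C$ into $3\times3$ rectangles, some possibly degenerate. The bounding box is the \emph{core}, and the other eight rectangles are \emph{plain}. A cell with $E_C=\emptyset$ is one plain rectangle. For $p\le q$ on the entry and exit of a rectangle, define $w(p,q)$ as follows. In a core it is the length of a longest chord in $[p,q]$, or $0$ if there is none. In a plain rectangle it is $0$.

Define a function $V\ge0$ on each side of each rectangle. It is $0$ on the left and bottom sides of $F$. On the exit of a rectangle, $V(q)$ is the maximum of $V(p)+w(p,q)$ over the points $p\le q$ of its entry. Values are handed on across common sides, and where two sides are joined we take the maximum.

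We have $V(\tp)=\OPT$. Indeed, unrolling the recurrence gives a chord sequence. Conversely, take the polygonal path through a chord sequence. Apply the cutting property between consecutive chords, first in the grid of cells and then in the $3\times3$ grids. This cuts the path so that each chord lies in its core.

The function $w$ is not concave: it drops to $0$ and stays there once $[p,q]$ misses the free space. We replace it by a function that may become negative. For a core with free space $E$, put
\begin{gather*}
K=\{z:\ e\le z\le e'\text{ for some }e,e'\in E\},\\
\varphi(a)=\min\{\sigma(e):e\in E,\ e\ge a\},\qquad \psi(b)=\max\{\sigma(e):e\in E,\ e\le b\}\qquad(a,b\in K),\\
\widehat w(p,q)=\sup\{\psi(b)-\varphi(a):\ a,b\in K,\ p\le a\le b\le q\}.
\end{gather*}
The set $K$ is compact and convex, lies in the core, and contains $[z,z']$ whenever it contains $z$ and $z'$. The function $\varphi$ is convex, $\psi$ is concave, and both are nondecreasing. In a plain rectangle let $\widehat w=w$. To \emph{propagate} a function $f$ from the entry to the exit means to form
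\[(Pf)(q)=\sup\{f(p)+\widehat w(p,q):\ p\text{ on the entry},\ p\le q\}.\]

\begin{lemma}\label{lem:prop}
\begin{enumerate}
\item[(a)] If $f$ is a concave function on one side of the entry, then $Pf$ is concave and nondecreasing on each side of the exit.
\item[(b)] If $f\preceq g$, then $Pf\preceq Pg$.
\item[(c)] In a core, let $a\le b$ lie in $K$, and let $a^\circ,b^\circ\in E$ attain $\varphi(a)$ and $\psi(b)$. Then $a^\circ\le b^\circ$ or $b^\circ\le a^\circ$. Consequently $\widehat w(p,q)\le w(p,q)$, with equality if $[p,q]$ meets $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We maximize a jointly concave function over a convex set of constraints, and increasing $q$ relaxes the constraints.

(b) For plain rectangles this is Lemma~\ref{lem:order}. For a core, let $K^-$ consist of the points $a\in K$ such that no point of $K$ is strictly smaller than $a$ in both coordinates. This set is a front. Given $p\le a$ with $p$ on the entry and $a\in K$, let $a'$ minimize $\sigma$ on $K\cap[p,a]$. We claim that $a'\in K^-$. Suppose $z\in K$ is strictly smaller than $a'$ in both coordinates. Then $a'\ne p$, because $p$ is on the left or bottom side. Since $[z,a']\subseteq K$, we could move $a'$ slightly towards $p$, a contradiction.

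As $\varphi(a')\le\varphi(a)$, we may restrict $a$ to $K^-$ in the definition of $\widehat w$. Symmetrically, we may restrict $b$ to a front $K^+$. So $P$ applies $\uparrow$ from the entry to $K^-$, subtracts $\varphi$, applies $\uparrow$ to $K^+$, adds $\psi$, and applies $\uparrow$ to the exit. Each step preserves $\preceq$ by Lemma~\ref{lem:order}.

(c) Suppose that $a^\circ$ and $b^\circ$ are incomparable. Exchanging the coordinates if necessary, $x(b^\circ)<x(a^\circ)$ and $y(b^\circ)>y(a^\circ)$. Since $x(a)\le x(b)$, we have $x(a)<x(a^\circ)$ or $x(b^\circ)<x(b)$. A half-turn exchanges these two cases, so assume the first. Take $e\in E$ with $e\le a$. Both $e$ and $b^\circ$ are strictly to the left of $a^\circ$, and $y(e)\le y(a^\circ)<y(b^\circ)$. So the segment $eb^\circ\subseteq E$ has a point directly to the left of $a^\circ$. Thus $a^\circ$ can move slightly to the left while staying in $E$ and staying $\ge a$. This contradicts its minimality.

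Now let $p\le a\le b\le q$. Either $(a^\circ,b^\circ)$ is a chord in $[p,q]$, or $\psi(b)-\varphi(a)\le0$. Hence $\widehat w\le w$. If $[p,q]$ meets $E$, choosing a longest chord as $(a,b)$ gives equality.
\end{proof}

The algorithm stores on each side a list of concave functions, which we call \emph{candidates}.

\smallskip\noindent{\bf Step 1: Initialize.} Store the single candidate $0$ on each cell side on the left or bottom boundary of $F$. Then apply Steps 2--4 to the cells $(i,j)$ in order of increasing $i+j$.

\noindent{\bf Step 2: Distribute.} If the cell is subdivided, split the lists on its left and bottom sides at the two subdivision points of each.

\noindent{\bf Step 3: Propagate.} Process the rectangles of the cell from lower left to upper right. In each, concatenate the left and bottom lists, apply $P$ to every member, and split the result at the upper right corner. This gives the top and right lists. In a core, also find a winner $f$ of the left list at the upper left corner $v$, and put the constant $f(v)$ first in the top list. In the same way, use the bottom list and the lower right corner to put a constant last in the right list.

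\noindent{\bf Step 4: Collect.} Concatenate the lists along the top side of the cell, and those along its right side.

\begin{lemma}\label{lem:inv}
On every side, the candidates form a list of concave functions whose envelope lies between $V-\Oh(N\zeta)$ and $V$. The algorithm performs $\Oh(nmN)$ propagations and evaluations of candidates.
\end{lemma}
\begin{proof}
Concavity and the list property follow from Lemma~\ref{lem:prop}(a,b). For the two constants, note that a constant precedes every nondecreasing function on a horizontal side, and follows every such function on a vertical side. The envelope is at most $V$, because $\widehat w\le w$ and $w\ge0$.

For the lower bound, consider a core and a pair $p\le q$ with $\widehat w(p,q)<w(p,q)$. By Lemma~\ref{lem:prop}(c), the box $[p,q]$ misses $E$, and so $w(p,q)=0$. As $E$ touches all four sides of the core, this box joins neither the left side to the right side nor the bottom side to the top side. Say that it joins the left side to the top side. The left list comes from Step 3 in the neighboring rectangle, so its members are nondecreasing. Therefore the new constant is at least their envelope at $p$, minus $\zeta$. The other case is symmetric. Together with Lemma~\ref{lem:split}, this shows that a cell adds $\Oh(\zeta)$ to the larger of the errors on its two entry sides. The total is $\Oh(N\zeta)$. In particular all envelopes are finite, so winners exist.

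A cell performs at most $13$ splits and creates at most two constants. So the number of candidates leaving it exceeds the number entering it by at most $15$. Hence $\Oh(nm)$ candidates enter the cells with a given value of $i+j$, and there are fewer than $N$ such values. Each candidate is propagated and evaluated $\Oh(1)$ times in a cell.
\end{proof}

Each candidate has a \emph{history}, the sequence of $\Oh(N)$ rectangles through which it has passed. A constant $f(v)$ inherits the history of $f$, with one point fixed at $v$. Unrolling the history expresses the value of a candidate at a point as the optimum of a convex program. Its variables are $\Oh(N)$ points: one on each side crossed, and, in each core, the points $a,b,a^\circ,b^\circ$ and four points of $E$ that witness $a,b\in K$. The objective is the sum of the terms $\sigma(b^\circ)-\sigma(a^\circ)$. The constraints are linear or say that a point lies in some $E_C$.

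Take a feasible solution in which $a^\circ$ and $b^\circ$ attain $\varphi(a)$ and $\psi(b)$, for instance an optimal one. Discard the pairs $(a^\circ,b^\circ)$ that are not chords. By Lemma~\ref{lem:prop}(c), what remains is a chord sequence whose total length is at least the value of the solution. Taking a winner at $\tp$, we obtain the following theorem.

\begin{theorem}\label{thm:convex}
Let the cells of an $n\times m$ grid contain arbitrary compact convex sets. Suppose that for any candidate $f$ and point $v$ we can compute a value in $[f(v)-\zeta,f(v)]$, which is $-\infty$ exactly when $f(v)$ is. Then $\Oh(nmN)$ such evaluations find a candidate $f$ with $\OPT-\Oh(N\zeta)\le f(\tp)\le\OPT$. Each evaluation is a convex program in $\Oh(N)$ points.
\end{theorem}

\section{Polynomial Time on a Turing Machine}\label{sec:bit}
We apply Theorem~\ref{thm:convex} to polygons that may have exponentially many edges but have short descriptions. This idea is due to Ben-Tal and Nemirovski \cite{BN}. To keep the coefficients rational, we use a folding approximation of the square function, as in \cite{Yar}. For $t\in[-1,1]$ define
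\[s_0(t)=1,\qquad s_{k+1}(t)=\min\{\,y-\tfrac14+\tfrac14s_k(2y-1):\ |t|\le y\le1\,\}.\]
Since $y-\frac14+\frac14(2y-1)^2=y^2$, induction gives $t^2\le s_k(t)\le t^2+4^{-k}$. Moreover, $s_k(t)$ is the minimum of a rational linear program with $\Oh(k)$ variables and constraints.

Use relative positions in $[0,1]^2$ as coordinates in a cell $C$. Then $D=\sum_{i=1}^d\Delta_i^2$, where each $\Delta_i$ is affine with integer coefficients and $|\Delta_i|\le M=2^{B+1}$. Let
\[E'_C=\Big\{z\in C:\ M^2\sum_{i=1}^d s_k(\Delta_i(z)/M)\le\eps^2\Big\},\qquad \eta=dM^24^{-k}.\]
Then $\{z\in C:D(z)\le\eps^2-\eta\}\subseteq E'_C\subseteq E_C$. We make one exception. If the two segments lie on parallel lines at distance exactly $\eps$, then $E_C$ is a rational segment, a rational point or empty, and we set $E'_C=E_C$.

\begin{lemma}\label{lem:stable}
There is a constant $c$ such that, for $\eta\le2^{-cB}$, the sets $E'_C$ carry a chord sequence of total length at least $Q^W-N2^{\Oh(B)}\sqrt\eta$.
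\end{lemma}
\begin{proof}
Take a chord of an optimal sequence in a cell that is not exceptional. Join its endpoints by the path of Lemma~\ref{lem:axis}. This path is free, because the chord is. On each of its segments, $D$ is a quadratic in $\sigma$ with leading coefficient $\gamma=1$ or $\gamma=\|e_1-e_2\|^2/4$.

If $\gamma>0$, then $\gamma\ge2^{-\Oh(B)}$. Indeed, for nonparallel segments $\|e_1-e_2\|^2\ge1-\langle e_1,e_2\rangle^2$, which is a positive $\Oh(B)$-bit rational. The part of the segment with $\eps^2-\eta<D\le\eps^2$ then has length at most $2\sqrt{\eta/\gamma}$. If $\gamma=0$, then $D$ is the squared distance of two parallel lines. This is an $\Oh(B)$-bit rational smaller than $\eps^2$, and so it is at most $\eps^2-\eta$.

Thus the path lies in $E'_C$ except for a part of length $2^{\Oh(B)}\sqrt\eta$. Take its first and last points in $E'_C$ as the new chord, or drop the chord if there are none.
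\end{proof}

\begin{theorem}\label{thm:bit}
Given a $B$-bit input and $\delta\in(0,1)$, a Turing machine can compute a matching whose free length is at least $(1-\delta)Q^W$ and whose forbidden length is at most $(1+\delta)Q^B$, in time polynomial in $N$, $d$, $B$ and $\log\frac1\delta$. It also computes $Q^W$ and $Q^B$ to relative error $\delta$.
\end{theorem}
\begin{proof}
We first achieve additive error $2^{-\nu}$. Choose $k=\Theta(B+\nu+\log N)$ with a sufficiently large constant. Stretch the columns and rows to rational sizes within a factor $1\pm2^{-k}$ of the true ones. This changes the length of each chord by at most that factor.

Run the algorithm of Section~\ref{sec:convex} on the sets $E'_C$ with $\zeta=0$. The bounding boxes are given by rational linear programs of polynomial size. Hence so are all evaluations, and we solve these programs exactly in polynomial time \cite{Sch}. The resulting chord sequence is free for the original leash length, since $E'_C\subseteq E_C$. By Lemma~\ref{lem:stable}, its total length is at least $Q^W-2^{-\nu}$.

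By Lemma~\ref{lem:nonzero}, the choice $\nu=\Theta(B+\log\frac1\delta)$ recognizes a zero optimum and gives relative error $\delta$ for a nonzero one. If $Q^B=0$, we output the entirely free matching of \cite{AG}.
\end{proof}

\section{Improvement}\label{sec:improve}
We now work on the real RAM. We first study an abstract problem in one variable, and then show that the candidates are instances of it.

An \emph{arc} is an affine function, or a function
\[\chi(t)=c_0+c_1t+c_2\sqrt{A(t)},\qquad A(t)=(t-\alpha)(\beta-t),\]
on a closed subinterval of $[\alpha,\beta]$. In the second case $\chi''$ is a constant multiple of $A^{-3/2}$. So every arc is convex or concave, and is smooth in the interior of its domain. Affine changes of the argument or the value preserve arcs. In constant time we can evaluate an arc and its derivatives, cut it into monotone arcs, and invert a strictly monotone arc.

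A \emph{tower} of height $k$ on a compact interval $J_0$ is a function $f=f_0$ given by a constant $f_k$ and
\[f_{j-1}=\ell_j+f_j\circ\chi_j\qquad(j=1,\dots,k),\]
subject to the following conditions.
\begin{itemize}
\item $\chi_j$ is a strictly monotone arc from $J_{j-1}$ onto an interval $J_j$.
\item $\ell_j$ is a monotone concave arc on $J_{j-1}$ that varies by at most $Q^W$.
\item $(f_j'\circ\chi_j)\,\chi_j''\le0$ in the interior of $J_{j-1}$.
\end{itemize}
By downward induction, all three terms on the right of
\begin{equation}\label{eq:second}
f_{j-1}''=\ell_j''+(f_j'\circ\chi_j)\,\chi_j''+(f_j''\circ\chi_j)\,(\chi_j')^2
\end{equation}
are nonpositive, so every $f_j$ is concave. A tower can be evaluated in $\Oh(k)$ time, and so can its first two derivatives at interior points. In the next two lemmas we rescale $J_0$ to $[0,1]$ and put $\omega(t)=\min\{t,1-t\}$.

\begin{lemma}\label{lem:holder}
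On a subinterval of length $\rho$, a tower of height $k$ varies by at most $3600\,k\,\rho^{2^{-k}}Q^W$.
\end{lemma}
\begin{proof}
We first show that a monotone arc $\chi$ from $[0,1]$ onto $[0,1]$ maps an interval of length $\rho$ to one of length at most $60\sqrt\rho$. This is clear for affine $\chi$. Otherwise, $|\chi'|$ is monotone and has integral $1$, so $|\chi'|\le1/\omega$. Hence $|\chi''(t_0)|\le8$ for some $t_0\in[\frac14,\frac34]$. Since $A$ is concave and nonnegative, $A(t)\ge\omega(t)A(t_0)$. Thus $|\chi''|\le8\omega^{-3/2}$. Integrating from $\frac12$ gives $|\chi'|\le20\omega^{-1/2}$, and integrating again gives the claim.

By induction, a composition of $j$ monotone arcs maps an interval of relative length $\rho$ to one of relative length at most $3600\rho^{2^{-j}}$. The tower is a constant plus $k$ such compositions, each of which varies by at most $Q^W$ in total.
\end{proof}

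Call a smooth function $u\ge0$ on $(0,1)$ \emph{$\kappa$-tame} if $|u'|\le\kappa u/\omega$. Such a function is zero everywhere or positive everywhere.

\begin{lemma}\label{lem:tame}
If $f$ is a tower of height $k$, then $-f''$ is $2k5^k$-tame.
\end{lemma}
\begin{proof}
A sum of $\kappa$-tame functions is $\kappa$-tame. In a product the constants add, and raising a positive function to the power $c$ multiplies the constant by $|c|$. We need one more rule:
\begin{quote}
$(*)$ If neither $z$ nor $z'$ changes sign and $|z'|$ is $\kappa$-tame, then $|z|$ is $(\kappa+1)$-tame.
\end{quote}
To prove it, move from $t$ in the direction in which $|z|$ decreases. At distance $s<\omega(t)$ we have $\omega\ge\omega(t)-s$, so tameness gives $|z'|\ge|z'(t)|(1-s/\omega(t))^\kappa$ there. Integrating over $s$ yields $|z(t)|\ge|z'(t)|\,\omega(t)/(\kappa+1)$, as claimed.

Let $z$ be a smooth strictly monotone map into the domain of a monotone arc $\chi$, with $|z'|$ being $\kappa$-tame. If $\chi$ is not affine, then $z-\alpha$ and $\beta-z$ are $(\kappa+1)$-tame by $(*)$. So $|\chi''\circ z|$ is $(3\kappa+3)$-tame. By $(*)$ again, $|\chi'\circ z|$ is $(4\kappa+4)$-tame, and hence $|(\chi\circ z)'|$ is $(5\kappa+4)$-tame. These three conclusions also hold if $\chi$ is affine.

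Put $z_j=\chi_j\circ\dots\circ\chi_1$, with $z_0$ the identity. By induction $|z_j'|$ is $(5^j-1)$-tame. It follows that $|\chi_j'\circ z_{j-1}|$, $|\chi_j''\circ z_{j-1}|$ and $|\ell_j''\circ z_{j-1}|$ are all $5^k$-tame.

We show by downward induction that $|f_j''\circ z_j|$ is $\kappa_j$-tame, where $\kappa_j=2(k-j)5^k$. This is trivial for $j=k$. Assume it for $j$, and compose \eqref{eq:second} with $z_{j-1}$. The absolute values of the first and third terms are $(\kappa_j+2\cdot5^k)$-tame. The second term vanishes if $\chi_j$ is affine. Otherwise $\chi_j''$ has a fixed nonzero sign, so $f_j'$ does not change sign. The derivative of $f_j'\circ z_j$ is $(f_j''\circ z_j)z_j'$, which does not change sign either. By $(*)$, $|f_j'\circ z_j|$ is $(\kappa_j+5^k)$-tame. So the absolute value of the second term is $(\kappa_j+2\cdot5^k)$-tame as well. All three terms are nonpositive, so there is no cancellation and the rule for sums applies.
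\end{proof}

A \emph{$k$-function} is a continuous concave function on a compact interval that is given as at most $k$ pieces, each a tower of height at most $k$.

\begin{lemma}\label{lem:max}
Given a $k$-function $G$ and an integer $\nu\ge2$, we can find in $\Oh(k(k+\log\nu))$ time an interval $[\tau^-,\tau^+]$ that contains a maximizer of $G$ and on which $G$ varies by at most $2^{-\nu}Q^W$.
\end{lemma}
\begin{proof}
First consider one tower $f$ on $[0,1]$. Let $\rho=2^{-2^i}$, computed by repeated squaring. By Lemma~\ref{lem:holder}, we can choose $i=\Oh(k+\log\nu)$ so that $f$ varies by at most $2^{-\nu-1}Q^W$ on every interval of length $2\rho$. It suffices to locate a maximizer within distance $\rho$.

We are done if $f'(\rho)\le0$ or $f'(1-\rho)\ge0$. Otherwise $f''$ is not identically zero, so $f''<0$ everywhere by Lemma~\ref{lem:tame}, and $f'$ has a unique zero $t^*$. After evaluating $f'(\frac12)$ and possibly reflecting, $t^*\in[\rho,\frac12]$. Let $\kappa=2k5^k$ and $r=t^*/(4\kappa)$. Bisect $[\rho,\frac12]$ at geometric means until the ratio of the endpoints is at most $1+1/(4\kappa)$. This takes $\Oh(i+\log\kappa)$ steps and gives a point within $r$ of $t^*$.

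Within distance $r$ of $t^*$ we have $\omega\ge3t^*/4$. By Lemma~\ref{lem:tame}, $\ln|f''|$ is therefore Lipschitz there with constant $1/(3r)$. Let $|t-t^*|=\xi r$ with $\xi\le1$. By the mean value theorem, for some $\tilde t$ between $t$ and $t^*$,
\[\Big|t-\frac{f'(t)}{f''(t)}-t^*\Big|=\xi r\,\Big|1-\frac{f''(\tilde t)}{f''(t)}\Big|\le\xi r\,\big(\exp(\xi/3)-1\big)\le\frac{\xi^2}2\,r.\]
So $\Oh(i)$ Newton steps reach distance $\rho$. Each step costs $\Oh(k)$ time.

For a $k$-function, evaluate $G$ at the endpoints of all pieces in $\Oh(k^2)$ time, and let $v$ be a best one. By concavity, one of the at most two pieces next to $v$ contains a maximizer. Compute an interval for each of them as above. If one of these intervals misses $v$, it contains a global maximizer, again by concavity, and we return it. Otherwise we return their union.
\end{proof}

\subsection{Improvement for the \MinEx\ and \MaxIn\ problems}
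Consider a core with free space $E$. Let $l(y)$ and $r(y)$ be the smallest and largest abscissa of $E$ at height $y$, and let $u(x)$ be its largest height at abscissa $x$. With $e$ ranging over $E$, define
\begin{align*}
\check x(y)&=\min\{x(e):y(e)\le y\},&\hat x(y)&=\max\{x(e):y(e)\ge y\},\\
\check y(x)&=\min\{y(e):x(e)\le x\},&\hat y(x)&=\max\{y(e):x(e)\ge x\}.
\end{align*}
The functions $l,\check x,\check y$ are convex, and $r,u,\hat x,\hat y$ are concave. The four accented functions are nonincreasing. Since $E$ is the intersection of a rectangle with an ellipse or a strip (possibly degenerate), all seven are continuous and consist of $\Oh(1)$ arcs. The \emph{prefix maximum} of a function $f$ is $t\mapsto\max_{s\le t}f(s)$.

\begin{lemma}\label{lem:formula}
Let $f$ be a candidate on the left side of a core, viewed as a function of the height. Let $g$ be its prefix maximum and $G(s)=g(s)-s-l(s)$. Then $Pf$, on the top and right sides respectively, is the prefix maximum of
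\begin{align*}
t&\mapsto t+u(t)+\max\{G(s):\ \check y(t)\le s\le\hat y(t)\},\\
t&\mapsto t+r(t)+\max\{G(s):\ \check y(\hat x(t))\le s\le t\}.
\end{align*}
\end{lemma}
\begin{proof}
Fix $s=y(a)$ in the definition of $Pf$. The best choice of $p$ contributes $g(s)$. Moving $a$ to the left within $K$ preserves the constraints and does not increase $\varphi(a)$. So we may take $a=(\check x(s),s)$. Then $\varphi(a)=s+l(s)$. Indeed, $(l(s),s)\ge a$ lies in $E$. If $e\ge a$ is any point of $E$, the segment from a point $e'\le a$ of $E$ to $e$ reaches height $s$ at an abscissa at most $x(e)$. Hence $e\ge(l(s),s)$.

Symmetrically, for $q$ on the top side we may take $b=(t,\hat y(t))$ with $t\le x(q)$, and then $\psi(b)=t+u(t)$. For $q$ on the right side we may take $b=(\hat x(t),t)$ with $t\le y(q)$, and then $\psi(b)=t+r(t)$. Finally, $\check x(s)\le x(b)$ is equivalent to $\check y(x(b))\le s$. So $a\le b$ holds exactly if $\check y(x(b))\le s\le y(b)$.
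\end{proof}

Candidates on the bottom side are treated by exchanging $x$ and $y$. In a plain rectangle, $Pf$ is the prefix maximum of $f$ on the opposite side and the constant $\max f$ on the other side. Hence every propagation consists of $\Oh(1)$ operations of two kinds.

The first kind adds one of the concave functions $-s-l(s)$, $t+u(t)$ and $t+r(t)$. These take the values $\pm\sigma$ on points of $E$, so they vary by at most $Q^W$ by Lemma~\ref{lem:axis}. Such an addition therefore turns a $k$-function into a $(k+\Oh(1))$-function.

The second kind is a \emph{window maximum}
\[h(t)=\max\{G(s):\lambda(t)\le s\le\mu(t)\}.\]
In all cases that occur, $\lambda\le\mu$ are continuous and monotone, $\lambda$ is convex, and $\mu$ is concave. Both consist of $\Oh(1)$ arcs, except that $\lambda$ may be the composition $\check y\circ\hat x$ or its mirror image.

\begin{lemma}\label{lem:window}
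Let $h$ be one of these window maxima of a $k$-function $G$. In $\Oh(k(k+\log\nu))$ time we can compute a $(k+\Oh(1))$-function $\tilde h$ with the same domain as $h$ and with $h-2^{-\nu}Q^W\le\tilde h\le h$. Given $t$ in this domain, we can find in constant time a point $s$ of the window with $G(s)\ge\tilde h(t)$.
\end{lemma}
\begin{proof}
Let $[s_0,s_1]$ be the domain of $G$. The domain of $h$ is $\{t:\mu(t)\ge s_0,\ \lambda(t)\le s_1\}$, a compact interval or empty, and we compute it exactly. Take $\tau^\pm$ from Lemma~\ref{lem:max}, and put $c=\min\{G(\tau^-),G(\tau^+)\}$ and
\[G_1(s)=G(\min\{s,\tau^-\})-G(\tau^-),\qquad G_2(s)=G(\max\{s,\tau^+\})-G(\tau^+).\]
Then $G_1$ is concave and nondecreasing, and $G_2$ is concave and nonincreasing. On $[s_0,s_1]$, the function $c+G_1+G_2$ lies between $G-2^{-\nu}Q^W$ and $G$. Its maximum over the window is attained at a point closest to $[\tau^-,\tau^+]$, and equals
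\[\tilde h(t)=c+G_1(\mu(t))+G_2(\lambda(t)).\]
This function is continuous and concave, and it satisfies the required bounds.

Cut its domain at the $\Oh(1)$ breakpoints of $\lambda$ and $\mu$. Cut it also where $\mu$ passes $\tau^-$ or a smaller breakpoint of $G$, and where $\lambda$ passes $\tau^+$ or a larger breakpoint of $G$. By monotonicity each breakpoint of $G$ causes at most one new cut, so there are $k+\Oh(1)$ pieces.

The inequalities $\mu(t)<\tau^-$ and $\lambda(t)>\tau^+$ exclude each other. So on each piece, up to an additive constant, $\tilde h$ is zero, or $G\circ\mu$ with $G$ nondecreasing, or $G\circ\lambda$ with $G$ nonincreasing. Only one tower of $G$ is involved. The sign condition for towers holds because $\mu$ is concave and $\lambda$ is convex. If $\lambda=\check y\circ\hat x$, we add two levels: $G$ is nonincreasing and $\check y$ is convex, and then $G\circ\check y$ is nondecreasing and $\hat x$ is concave.
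\end{proof}

\begin{theorem}\label{thm:loglog}
Given two polygonal curves with real coordinates, $\eps\ge0$ and $\delta\in(0,1)$, a real RAM can compute a chord sequence, and hence a matching, of free length at least $(1-\delta)Q^W$ in $\Oh(nmN^2(N+\log\log\frac1\delta))$ time.
\end{theorem}
\begin{proof}
Run the algorithm of Section~\ref{sec:convex}. With each candidate $f$, store the function $\tilde f$ obtained by applying Lemma~\ref{lem:window} to every window maximum in its history. It is an $\Oh(N)$-function, and it has exactly the same domain as $f$. All operations are monotone in the function and commute with adding constants. So their errors add, and $f-\zeta\le\tilde f\le f$ with $\zeta=\Oh(N2^{-\nu}Q^W)$.

We use $\tilde f$ to evaluate $f$. The list property is needed only for the exact candidates, so Theorem~\ref{thm:convex} applies. It gives a candidate with $\tilde f(\tp)\ge(1-\Oh(N^22^{-\nu}))Q^W$. Tracing its history backwards with the last claim of Lemma~\ref{lem:window} gives a solution of its convex program of value at least $\tilde f(\tp)$. In each core the points $a^\circ,b^\circ$ are those in the proof of Lemma~\ref{lem:formula}, so we get a chord sequence that is at least as long.

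Choose $\nu=\Theta(\log(N/\delta))$ with a sufficiently large constant. Each of the $\Oh(nmN)$ propagations and evaluations takes $\Oh(N(N+\log\nu))$ time.
\end{proof}

By Theorem~\ref{thm:lower}, the dependence on $\delta$ cannot be improved.

\begin{cor}\label{cor:minex}
A real RAM can compute a $(1+\delta)$-approximation for the \MinEx\ problem in $\Oh(nmN^2(N+\log\log\frac\Lambda\delta))$ time, where $\Lambda=\max\{1,L/(\delta_F-\eps)\}$ if $\delta_F>\eps$, and $\Lambda=1$ otherwise. For a $B$-bit input this is $\Oh(nmN^2(N+\log B+\log\log\frac1\delta))$.
\end{cor}
\begin{proof}
Compute $\delta_F$ as in \cite{AG}. If $\delta_F\le\eps$, this yields an entirely free matching. Otherwise $Q^B\ge L/\Lambda$ by Lemma~\ref{lem:nonzero}. Theorem~\ref{thm:loglog} with parameter $\delta/\Lambda$ then has error at most $\delta L/\Lambda\le\delta Q^B$. For a $B$-bit input, Lemma~\ref{lem:nonzero} also gives $\Lambda\le N2^{\Oh(B)}$.
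\end{proof}

\subsection{Is an exact solution achievable?}
No algorithm can write the optimum in radicals. One can still ask which cells an optimal matching uses, and whether the optimum reaches a given threshold. Both questions can be answered exactly.

\begin{theorem}\label{thm:exact}
Given a $B$-bit input and a $B$-bit rational $\theta$, a real RAM can do the following in $\Oh(nmN^2(N+\log B))$ time.
\begin{enumerate}
\item[(a)] Find a sequence $S$ of cells with $\val(S)=Q^W$, that is, the cells of a chord sequence that is optimal for both \MaxIn\ and \MinEx.
\item[(b)] Decide whether $Q^W$ is smaller than, equal to or larger than $\theta$, and likewise for $Q^B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\gamma=2^{-B2^{\Oh(N)}}$ be a lower bound on the gaps in Lemma~\ref{lem:sep}. We can compute such a number by $\Oh(N+\log B)$ squarings. Apply Theorem~\ref{thm:loglog} with $\delta=\gamma/(3L)$, for which $\log\log\frac1\delta=\Oh(N+\log B)$. It returns a chord sequence, in some cells $S$, of total length $v$ with
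\[Q^W-\gamma/3\le v\le\val(S)\le Q^W.\]
By Lemma~\ref{lem:sep}, $\val(S)=Q^W$. If $Q^W=\theta$, then $|v-\theta|\le\gamma/3$. Otherwise $|v-\theta|\ge2\gamma/3$, and $v-\theta$ has the sign of $Q^W-\theta$. For $Q^B$, compare $L-v$ with $\theta$ in the same way.
\end{proof}

An exact decision procedure also lets us prescribe the amount of outliers and optimize the leash. Since $Q^B$ is nonincreasing in $\eps$, binary search gives the following.

\begin{cor}
Given curves with $B$-bit coordinates and a $B$-bit budget $\theta\ge0$, the infimum of the leash lengths with $Q^B\le\theta$ can be computed to within $2^{-\nu}$ on a real RAM in time polynomial in $N$, $B$ and $\nu$. The budget is met exactly, with no slack.
\end{cor}

Theorem~\ref{thm:exact} relies on unit-cost arithmetic, and removing this assumption would be a major step. For large $\eps$ we have $Q^W=L$. Every positive integer $a$ is a sum of $\Oh(\log a)$ squares, which can be read off its binary expansion. So, when $d$ is part of the input, $L$ can be any sum of square roots of positive integers. Comparing such a sum with a rational in polynomial time on a Turing machine is a long-standing problem (see \cite{Tiw}), which to our knowledge is still open.

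\section{Conclusion}
We have shown that the Euclidean \MinEx\ and \MaxIn\ problems are exactly solvable in polynomial time on a real RAM, and solvable to $\nu$ bits on a Turing machine in time polynomial in the input size and $\nu$. The algorithm keeps polynomially many concave candidates, prunes them by comparisons at corners, and maximizes each of them with doubly logarithmic dependence on the accuracy. That dependence is optimal.

We have no matching lower bound in terms of the number of segments. For $n=m$ and coordinates of polynomial bit length, our exact algorithm takes $\Oh(n^5)$ time, while $\Oh(n^3\log n)$ suffices for the $L_1$- and $L_\infty$-metrics \cite{BBW}. It would be interesting to close this gap, and to remove the term $\log\log\Lambda$ from Corollary~\ref{cor:minex} for real input.

\end{document}
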